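\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cob}{\mathbf{3Cob}_2}
\newcommand{\iiV}{\mathbf{2Vect}}
\newcommand{\Sp}{\operatorname{Span}(\mathbf{Gpd})^{U(1)}}
\newcommand{\Lam}{\Lambda^{U(1)}}
\newcommand{\fc}{\mathcal{A}_0(-)_G^{\omega}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\bM}{\overline{M}}

\title[Central Extensions and 2-Linearization]{Central Extensions, 2-Linearization and the Dijkgraaf-Witten Extended TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
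We give a short proof of Morton's theorem that the twisted Dijkgraaf-Witten model is an extended topological quantum field theory which factors into a classical field theory, valued in spans of groupoids with cocycles, and a 2-linearization functor. We first replace each groupoid with 2-cocycle by its central extension. The remaining cocycle data become ordinary functors and natural isomorphisms, so that no twisted composition rules are needed. We then linearize a span as a bimodule, and a span of spans by counting fibres. One observation about fibres gives both the interchange law for spans and the compatibility of linearization with composition and tensor products. We also correct a condition on cocycles in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorem of Morton \cite{morton}. That theorem concerns the Dijkgraaf-Witten (DW) model \cite{DW} of a finite group $G$ and a 3-cocycle $\omega$, in the detailed form due to Freed and Quinn \cite{FQ}. It realizes the model as an extended topological quantum field theory (ETQFT) built in two steps, as in the program of Freed \cite{freed} and of Freed, Hopkins, Lurie and Teleman \cite{FHLT}. A classical field theory $\fc$ takes cobordisms to a bicategory $\Sp$ of groupoids and spans carrying cohomological data. A quantization functor $\Lam$, independent of $G$ and $\omega$, takes these to 2-vector spaces.

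The proof in \cite{morton} adapts the untwisted 2-linearization of \cite{morton2vect}, following cocycles through induction functors, two adjunctions and the Nakayama isomorphism. A later, more general construction is due to M\"uller and Woike \cite{MW}. They build an extended homotopy field theory from $\omega$ and apply the orbifold construction of Schweigert and Woike \cite{SWorb}, which rests on a parallel section functor for 2-vector bundles \cite{SWpar}. Faria Martins and Porter \cite{FMP} treat untwisted theories with any homotopy finite target by means of profunctors. They single out horizontal composition of 2-morphisms as the hardest calculation for their linearization.

Our proof uses none of these results. It has three ingredients:
\begin{enumerate}
\item We work with spans of central extensions. The twisting then enters the quantization functor through a single relation: the central circle acts by scalars.
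\item A span is linearized as the bimodule with a generator for each object and a relation for each morphism. Composition of spans is then visibly the tensor product.
\item A span of spans acts by summing over the fibres of its first leg. Fibres multiply under composition and under tensor product (Lemma \ref{lem:fibre}), which settles every question about horizontal composition.
\end{enumerate}
The only cocycle identity required is Stokes' formula.

Most of these ideas have a history. Central extensions appear in \cite{FQ,freed} and in Willerton's account of transgression \cite{willerton}. Spans with local systems are developed by Haugseng \cite{haugseng}, and Kock and M{\o}ller \cite{KM} study phases on spans one categorical level below ours. Our bimodules are a twisted form of those in \cite{FMP}; see also \cite{DH}. Summation over fibres is the degroupoidification of Baez, Hoffnung and Walker \cite{BHW}, and fundamental chains are used as in \cite{FQ,MW}. What we contribute is the combination, which makes a complete proof short. The result is:

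\medskip
\noindent\textbf{Theorem \ref{thm:main}}: For every finite group $G$ and every $\omega\in Z^3(BG,U(1))$, both factors of
\[
Z_G^\omega=\Lam\circ\fc:\Cob\longrightarrow\Sp\longrightarrow\iiV
\]
are symmetric monoidal 2-functors, and $Z_G^\omega$ gives the labels, state spaces, gluing maps and path integrals of the DW model.
\medskip

One definition in \cite{morton} has to be corrected for this to be true. There, the 2-cocycles at the two ends of a span are required to have equal pullbacks. This already fails for the pair of pants (Example \ref{ex:pants}). The pullbacks must instead differ by the coboundary of the cochain on the span, and similarly for 2-morphisms. Morton mentions this weaker condition as a possible generalization, and we adopt it. It includes all of his data, and both functors are still given by his formulas.

Section \ref{sec:tqft} fixes the categorical setting and recalls the DW model. Section \ref{sec:gpd} contains the counting lemma. Section \ref{sec:twist} constructs the bicategory of spans and the two functors, and ends with the main theorem.

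\section{Topological Quantum Field Theories}\label{sec:tqft}

We write $\T$ for $U(1)$ with the discrete topology and $BG$ for the nerve of $G$. Chains and cochains are normalized, as usual. Arrows within a groupoid or a linear category are composed from left to right, so $fg$ means $f$ followed by $g$. Functors and linear maps are composed in the usual order.

\subsection{Symmetric Monoidal Bicategories}\label{sec:double}

A \emph{symmetric monoidal double category} consists of:
\begin{itemize}
\item symmetric monoidal categories $\mathbb D_0$, of objects and \emph{tight arrows}, and $\mathbb D_1$, of morphisms and \emph{cells};
\item strict symmetric monoidal source and target functors $\mathbb D_1\to\mathbb D_0$;
\item strong symmetric monoidal functors $U:\mathbb D_0\to\mathbb D_1$ and $\odot:\mathbb D_1\times_{\mathbb D_0}\mathbb D_1\to\mathbb D_1$, giving units and composition;
\item monoidal natural associator and unitors for $\odot$, satisfying the pentagon and triangle identities.
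\end{itemize}
A cell is \emph{globular} if it lies over identity tight arrows, and the constraints of $U$ and $\odot$ must be globular. A \emph{functor} between such double categories is a pair of strong symmetric monoidal functors commuting with source and target. It comes with globular monoidal natural isomorphisms $FX\odot FX'\cong F(X\odot X')$ and $U_{FA}\cong FU_A$, satisfying the usual associativity and unit axioms.

We use the following theorem of Shulman \cite[Theorem 1.1]{shulman} and Hansen and Shulman \cite[Theorems 1.1 and 1.2]{HS}.
\begin{quote}
\emph{If all tight arrows are invertible and have companions, then the objects, morphisms and globular cells form a symmetric monoidal bicategory. A functor between two such double categories induces a symmetric monoidal 2-functor.}
\end{quote}
(The companions are then equivalences, so the ``loosely strong'' condition of \cite{HS} is automatic.) A companion is a morphism representing a tight arrow. In our three cases it is the mapping cylinder of a diffeomorphism, the graph of an isomorphism, or the regular bimodule twisted by an isomorphism.

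\subsection{The Bicategories $\Cob$ and $\iiV$}\label{sec:cob}

The oriented cobordism bicategory $\Cob$ arises in this way \cite{SP}. Its objects are closed 1-manifolds $S$, and its tight arrows are diffeomorphisms. Its morphisms are cobordisms $\Sigma:S_0\to S_1$. Its cells $M:\Sigma\Rightarrow\Sigma'$ are diffeomorphism classes of cobordisms with corners, with sides $S_i\times I$. The constraint cells are mapping cylinders. We give $S\times I$ and $\Sigma\times I$ the product orientations.

Equip each $S$ with a fundamental cycle $z$, which tight arrows must preserve. Equip each $\Sigma$ with a fundamental chain $c$ such that $\partial c=z_0-z_1$. Chains are added under gluing and disjoint union, and the unit cylinder carries $z\times I$. Cells carry no extra data. Forgetting the chains is surjective on objects, surjective on morphisms between given objects, and bijective on 2-morphisms. A symmetric monoidal 2-functor with these properties is a symmetric monoidal equivalence, by the Whitehead theorem of \cite{SP}. So we may assume that these chains are given.

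Let $\bM$ be $M$ with each side $S_i\times I$ collapsed to $S_i$. It is a topological 3-manifold with boundary $-\Sigma\cup\Sigma'$, and $c'-c$ is a fundamental cycle of that boundary. Hence $\bM$ has a fundamental chain $m$ with $\partial m=c'-c$. Since $H_3(\bM)$ is generated by the closed components, $m$ is determined modulo boundaries by $\partial m$ together with its local degree at one point of each closed component. In particular, fundamental chains add under gluing.

For $\iiV$ we use bimodules. The objects are $\C$-linear categories $\mathcal A$ that are Morita equivalent to finite-dimensional semisimple algebras, and the tight arrows are isomorphisms. The morphisms are bimodules $N$ with finite-dimensional values $N(a,b)$, and the cells are bimodule maps. Composition and monoidal product are the two tensor products. The assignments $\mathcal A\mapsto\Rep\mathcal A$ and $N\mapsto-\otimes_{\mathcal A}N$ identify this with the symmetric monoidal bicategory of Kapranov-Voevodsky 2-vector spaces \cite[Appendix A]{BDSV}.

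\subsection{Topological Gauge Theory and the DW Model}\label{sec:DW}

Let $K$ be a space with the homotopy type of a finite complex. Its groupoid of flat connections, called $\mathcal A_0(K)_G$ in \cite{morton}, is the functor category $\Gamma(K)=[\Pi_1K,G]$. It is essentially finite. The functor $\Gamma$ takes homotopy equivalences to equivalences and disjoint unions to products. By van Kampen's theorem \cite{brown}, it takes homotopy pushouts to weak pullbacks.

A gauge transformation is an arbitrary function $K\to G$, so it extends from any subspace $K_0$. The homotopy fibre of $\Gamma(K)\to\Gamma(K_0)$ over $\chi$ is therefore equivalent to the groupoid $\Gamma(K;\chi)$ of connections extending $\chi$ and gauge transformations trivial on $K_0$. For an invariant function on an essentially finite groupoid we write
\[
\int_{y\in Y}v(y)=\sum_{[y]}\frac{v(y)}{|\Aut y|}.
\]

Evaluation is a simplicial map $ev:N\Gamma(K)\times\Sing K\to BG$. A $k$-chain $c$ in $K$ determines the \emph{transgression} of $\omega$, a $(3-k)$-cochain on $\Gamma(K)$:
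\[
\tau_c(d)=\omega\bigl(ev_*(d\times c)\bigr),
\]
where $\times$ is the shuffle product. It is natural in $K$, and $\tau_{c+c'}=\tau_c\tau_{c'}$. Since $\omega$ is trivial on $\partial(d\times c)=\partial d\times c+(-1)^{\dim d}d\times\partial c$, we have Stokes' formula
\begin{equation}\label{eq:stokes}
\delta\tau_z=1,\qquad \delta\tau_c=\tau_{\partial c}^{-1},\qquad \delta\tau_m=\tau_{\partial m},\qquad \tau_{\partial n}=1
\end{equation}
for a 1-cycle $z$ and chains $c,m,n$ of dimensions $2,3,4$.

\begin{example}\label{ex:pants}
Let $z$ be a loop, viewed as a single simplex. At a connection with holonomy $g$, the value of $\tau_z$ on successive gauge transformations with base point values $x,y$ is
\[
\theta_g(x,y)=\frac{\omega(g,x,y)\,\omega(x,y,(xy)^{-1}gxy)}{\omega(x,x^{-1}gx,y)}.
\]
Take $G=\mathbb Z/3$ and $\omega=\delta\eta$, where $\eta(1,2)=-1$ and $\eta=1$ elsewhere. Then $\theta_1(1,2)=\theta_2(1,2)=-1$. Consider a connection on the pair of pants with incoming holonomies $1,1$ and outgoing holonomy $2$. On the constant gauge transformations $(1,2)$, the cocycles pulled back from the two ends take the values $(-1)^2$ and $-1$. So they are not equal, although by \eqref{eq:stokes} they are cohomologous.
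\end{example}

Freed and Quinn define the DW model using bundles, classifying maps to $|BG|$, and a singular cocycle. Up to isomorphism only the class of that cocycle matters. We take it to be the pullback of $\omega$ along a holonomy map $\Sing|BG|\to BG$. A classifying map then determines a connection $\phi$, and a homotopy determines a gauge transformation $h$. This correspondence is an equivalence of groupoids, also with prescribed boundary values. It turns their integrals over $m$ and $I\times c$ into $\tau_m(\phi)$ and $\tau_c(h)$. Their definitions \cite[\S\S1--4]{FQ} therefore read as follows.

\begin{definition}\label{def:DW}
Parametrize all boundary circles. Fix a cycle on $S^1$, and one \emph{standard} connection on $S^1$ for each holonomy $g\in G$. The \textbf{DW model} consists of:
\begin{itemize}
\item \textbf{State spaces}: For standard connections $a,b$ on the ends of $\Sigma$, there is a line bundle $L$ over $\Gamma(\Sigma;a,b)$ with basis vectors $e_\phi$. A morphism $h:\phi\to\phi'$ sends $e_\phi$ to $\tau_c(h)e_{\phi'}$. The space of invariant sections of $L$ is $E(\Sigma;a,b)$, and $E(\Sigma)=\bigoplus_{a,b}E(\Sigma;a,b)$.
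\item \textbf{Gluing}: Lines are glued by $e_\phi\otimes e_{\phi'}\mapsto e_{\phi\cup\phi'}$. Gluing cylinders makes $\mathsf A=E(S^1\times I)$ an algebra, which acts on $E(\Sigma)$ at each boundary circle.
\item \textbf{Labels}: These are the simple $\mathsf A$-modules. The space assigned to a labelled surface is the multiplicity space of its labels in $E(\Sigma)$.
\item \textbf{Path integrals}: For a compact 3-manifold $M$ with fundamental chain $m$, and a connection $\chi$ on $\partial M$, the amplitude is $P_M(\chi)=\int_{\psi\in\Gamma(M;\chi)}\tau_m(\psi)$.
\end{itemize}
\end{definition}

Freed and Quinn express gluing dually, regarding $\mathsf A$ as a coalgebra and cutting sections instead of gluing them. Their algebra $\mathsf A^*$ is anti-isomorphic to $\mathsf A$, by sending the dual of a unit vector in $L$ to its inverse.

\section{Groupoidification}\label{sec:gpd}

The \emph{fibre} $Y_x$ of a functor of groupoids $p:Y\to X$ has objects $(y,u:x\to py)$. Its morphisms are the $h:y\to y'$ with $u\,p(h)=u'$. A square commuting up to a given isomorphism is a weak pullback exactly when it induces equivalences on all fibres.

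Suppose now that all automorphism groups are finite. We define linear maps between $\C[\pi_0Y]$ and $\C[\pi_0X]$ by
\[
p_![y]=[py],\qquad p^![x]=\int_{(y,u)\in Y_x}[y].
\]
The second is defined when the fibres of $p$ are essentially finite. Both depend only on the isomorphism class of $p$. The following facts are standard \cite{BHW}.

\begin{lemma}\label{lem:count}\leavevmode
\begin{enumerate}
\item[(a)] We have $(qp)_!=q_!p_!$, $(qp)^!=p^!q^!$ and $(p\times q)^!=p^!\otimes q^!$. If $p$ is an equivalence, then $p^!=p_!^{-1}$.
\item[(b)] Let $W$ be a weak pullback of $p:Y\to X$ and $q:Y'\to X$, with projections $q':W\to Y$ and $p':W\to Y'$. If $p^!$ is defined, then $p^!q_!=q'_!\,p'^!$.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of $Y_x$ lying over $[y]$ is equivalent to the action groupoid of $\Aut y$ on $X(x,py)$. Hence
\[
p^![x]=\sum_{[y]:\,py\cong x}\frac{|\Aut x|}{|\Aut y|}\,[y],
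\]
which gives (a). Part (b) holds because $W_{y'}\simeq Y_{qy'}$ over $Y$.
\end{proof}

Taking the target of $q$ in (a) to be a point gives Fubini's rule $\int_Y=\int_{x\in X}\int_{Y_x}$.

\section{Twisting and 2-Linearization}\label{sec:twist}

\subsection{Cocycle Twisting as Central Extension}\label{sec:ext}

\begin{definition}
A \textbf{$\T$-groupoid} is a groupoid $A$ with a free action of $\T$ on each hom-set, such that $(\lambda f)g=\lambda(fg)=f(\lambda g)$ and $A/\T$ is essentially finite. A \textbf{$\T$-functor} is an equivariant functor. The \textbf{tensor product} $A\otimes B$ is $A\times B$ modulo $(\lambda f,g)=(f,\lambda g)$. Its unit is the one-object groupoid $\T$.
\end{definition}

We write $\lambda$ also for the automorphism $\lambda\cdot1$ of any object. A 2-cocycle $\theta$ on an essentially finite groupoid $A_0$ gives a $\T$-groupoid $A_0^\theta$. Its morphisms are the symbols $\lambda\tilde h$, for $h$ in $A_0$, with $\tilde h\tilde k=\theta(h,k)\widetilde{hk}$. Choosing lifts of morphisms shows that every $\T$-groupoid has this form.

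The weak pullback of $\T$-functors $t:X\to B$ and $s:X'\to B$ has objects $(x,e,x')$, where $e:tx\to sx'$. A morphism to $(x_1,e_1,x_1')$ is a pair $(h,h')$ with $t(h)e_1=e\,s(h')$. The group $\T$ acts on $h$ and $h'$ simultaneously.

If such an equation holds modulo $\T$, then exactly one multiple of $h'$ makes it hold exactly. So, modulo $\T$, this weak pullback is equivalent to the weak pullback of the quotients. In particular it is a $\T$-groupoid. For the same reason, the fibres of a $\T$-functor $Y\to X$ are equivalent to those of $Y/\T\to X/\T$, and so are essentially finite. Thus \emph{equivalences and weak pullbacks of $\T$-groupoids can be detected modulo $\T$}.

\subsection{The Symmetric Monoidal Bicategory $\Sp$}

A \emph{span} from $A$ to $B$ is a diagram of $\T$-functors $A\xleftarrow{s}X\xrightarrow{t}B$. A \emph{map of spans} $p:Y\to X$ is a $\T$-functor together with natural isomorphisms
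\[
p_s:sy\to s(py),\qquad p_t:t(py)\to ty.
\]
An isomorphism between two maps is a natural isomorphism $\nu:p\Rightarrow q$ with $p_s\,s(\nu)=q_s$ and $t(\nu)\,q_t=p_t$.

\begin{definition}\label{def:span}
The bicategory $\Sp$ has:
\begin{itemize}
\item \textbf{Objects}: $\T$-groupoids.
\item \textbf{Morphisms}: spans. The composite $X\odot X'$ is the weak pullback, and $U_A$ is the identity span.
\item \textbf{2-Morphisms}: diagrams $X\xleftarrow{\sigma}Y\xrightarrow{\rho}X'$ of maps of spans, composed vertically by weak pullback. They are taken up to equivalences of $Y$ that commute with $\sigma$ and $\rho$ up to isomorphism.
\end{itemize}
The monoidal product is $\otimes$, applied to every term. Horizontal composition of 2-morphisms is given on each leg by
\[
(p\odot p')(y,e,y')=(py,\;p_t\,e\,p'_s,\;p'y').
\]
\end{definition}

To obtain a double category, we take isomorphisms of $\T$-groupoids as tight arrows, and allow $\rho$ to lie over a pair of them. They only rename the ends of a span, so we omit them from the notation.

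\begin{remark}\label{rem:dict}
This is Morton's bicategory, with the correction described in the introduction. Let $X_0$ be an ordinary span from $(A_0,\theta_A)$ to $(B_0,\theta_B)$, with a 1-cochain $\alpha$. Put
\[
X=X_0^{s^*\theta_A},\qquad s(\tilde h)=\widetilde{sh},\qquad t(\tilde h)=\alpha(h)^{-1}\widetilde{th}.
\]
Then $t$ is a functor exactly when $\delta\alpha=t^*\theta_B/s^*\theta_A$. Up to isomorphism, every span arises in this way.

Next take a strictly commuting span of spans with a 0-cochain $\beta$. Give its middle groupoid the span structure pulled back along $\sigma$, and put $\sigma_s=\sigma_t=\rho_s=1$ and $\rho_t=\beta$. Then $\rho_t$ is natural exactly when $\delta\beta=\rho^*\alpha'/\sigma^*\alpha$.

Morton's data are the case $\delta\alpha=\delta\beta=1$. Twisted composition rules now come from the weak pullback and need not be imposed. For instance, the cochain on a composite span works out to be $\alpha(h)\alpha'(h')\,\theta_B(e,sh')/\theta_B(th,e_1)$.
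\end{remark}

\begin{lemma}\label{lem:fibre}
For maps of spans $p:Y\to X$ and $p':Y'\to X'$ there are natural equivalences
\[
Y_x\times Y'_{x'}\simeq(Y\odot Y')_{(x,e,x')},\qquad Y_x\times Y'_{x'}\simeq(Y\otimes Y')_{(x,x')},
\]
where in the first the spans are assumed composable.
\end{lemma}

\begin{proof}
An object of $(Y\odot Y')_{(x,e,x')}$ consists of $(y,u)\in Y_x$, $(y',u')\in Y'_{x'}$, and an arrow $d:ty\to sy'$ such that $t(u)\,p_t\,d\,p'_s=e\,s(u')$. This equation determines $d$. By naturality of $p_t$ and $p'_s$, every morphism of $Y_x\times Y'_{x'}$ is compatible with the arrows $d$ so determined. The first equivalence is therefore an isomorphism.

For the second, pass to the quotients by $\T$, where $\otimes$ becomes the cartesian product.
\end{proof}

\begin{lemma}\label{lem:bicat}
$\Sp$ is a symmetric monoidal bicategory.
\end{lemma}

\begin{proof}
Spans, maps and isomorphisms of maps form a 2-category. It has weak pullbacks, computed on the middle groupoids with the legs taken from either factor. Cells therefore form a category. By Lemma \ref{lem:fibre}, the 2-functors $\odot$ and $\otimes$ preserve weak pullbacks, so they induce functors on cells. This is the interchange law.

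The \emph{graph} of a map $p:Y\to X$ is the cell $Y=Y\to X$. Taking graphs preserves composition, identifies isomorphic maps, and sends equivalences to invertible cells. A family of equivalences that is natural for maps is also natural for cells, because its naturality squares are weak pullbacks. It therefore suffices to give the constraints of Section \ref{sec:double} as natural equivalences of spans:
\begin{itemize}
\item The associators, the symmetry and the unitors for $\otimes$ are the evident rearrangements of tuples, and $U_A\otimes U_B=U_{A\otimes B}$.
\item The unitors for $\odot$ are $(a,e,x)\mapsto x$ with $p_s=e$, and $(x,e,b)\mapsto x$ with $p_t=e$.
\item The monoidal constraints of $\odot$ are $*\mapsto(*,1,*)$ and
\[
\bigl((x,e,x'),(w,d,w')\bigr)\mapsto\bigl((x,w),e\otimes d,(x',w')\bigr).
\]
\end{itemize}
These are natural, and they are equivalences because they are so modulo $\T$. In each axiom, the two sides rearrange a tuple of objects in the same way, and compose or tensor the same connecting arrows. They are thus equal as maps of spans. For example, both sides of the triangle identity send $(x,e,b,d,x')$ to $(x,ed,x')$.
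\end{proof}

\subsection{The Classical Field Theory}

For a 1-cycle $z$ in $K$, let $\tG(K,z)=\Gamma(K)^{\tau_z}$. Suppose that $f:K_1\to K$ is continuous, $z_1$ is a 1-cycle in $K_1$, and $\partial c=z-f_*z_1$. By \eqref{eq:stokes}, there is a $\T$-functor
\[
(f,c)^*:\tG(K,z)\to\tG(K_1,z_1),\qquad \tilde h\mapsto\tau_c(h)^{-1}\,\widetilde{f^*h}.
\]
Composing such functors adds their chains. If $\partial m=c_1-c$, then \eqref{eq:stokes} also says that the scalars $\tau_m(\phi)$ form a natural isomorphism
\begin{equation}\label{eq:nat}
\tau_m:(f,c_1)^*\Rightarrow(f,c)^*,
\end{equation}
which depends only on $m$ modulo boundaries.

It is convenient to allow spaces more general than surfaces. A \emph{chain cospan} $(K,c)$ consists of cofibrations $i_0:S_0\to K$ and $i_1:S_1\to K$, and a 2-chain with $\partial c=z_0-z_1$. (We omit pushforwards along inclusions.) It gives a span $F(K,c)$:
\[
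\tG(S_0,z_0)\xleftarrow{\;(i_0,0)^*\;}\tG(K,z_0)\xrightarrow{\;(i_1,c)^*\;}\tG(S_1,z_1).
\]
A \emph{map} $(f,m):(K_1,c_1)\to(K,c)$ is a continuous map under $S_0$ and $S_1$, with a 3-chain such that $\partial m=f_*c_1-c$. It gives a map of spans $(f,m)^*:F(K,c)\to F(K_1,c_1)$. The underlying functor is restriction, with $p_s=1$ and $p_t=\tau_m$. Again, composition adds chains.

\begin{definition}\label{def:classical}
The \textbf{classical field theory} $\fc$ assigns:
\begin{itemize}
\item \textbf{Objects}: $S\mapsto\tG(S,z)$. A tight arrow $f$ acts by $(f^{-1},0)^*$.
\item \textbf{Morphisms}: $\Sigma\mapsto F(\Sigma,c)$.
\item \textbf{2-Morphisms}: to $M$, with inclusions $j:\Sigma\to\bM$ and $j':\Sigma'\to\bM$, the cell
\[
F(\Sigma,c)\xleftarrow{\;(j,0)^*\;}F(\bM,c)\xrightarrow{\;(j',m)^*\;}F(\Sigma',c').
\]
\end{itemize}
\end{definition}

In the notation of Remark \ref{rem:dict}, this says that $\theta=\tau_z$, $\alpha=\tau_c$ and $\beta=\tau_m$, as in \cite{morton}. The last formula defines a cell $F(N,m)$ for any space $N$ under $\Sigma\cup\Sigma'$ and any $m$ with $\partial m=c'-c$. If $e:N\to N'$ is a homotopy equivalence under $\Sigma\cup\Sigma'$, then the equivalence $(e,0)^*$ shows that
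\begin{equation}\label{eq:hinv}
F(N,m)=F(N',e_*m).
\end{equation}

\begin{theorem}\label{thm:classical}
$\fc:\Cob\to\Sp$ is a symmetric monoidal 2-functor.
\end{theorem}

\begin{proof}
\emph{Cutting.} For composable chain cospans, let $k$ and $k'$ be the inclusions of $K$ and $K'$ in $K\cup_{S_1}K'$. The functors $(k,0)^*$ and $(k',c)^*$ agree on $S_1$. They therefore define a map of spans
\[
\kappa:F(K\cup K',c+c')\to F(K,c)\odot F(K',c'),\qquad\phi\mapsto(\phi|_K,1,\phi|_{K'}),
\]
which commutes strictly with the legs. Modulo $\T$ it is the van Kampen equivalence, so it is an equivalence.

The map $\kappa$ is strictly associative: both ways of cutting into three pieces use the chains $0$, $c$ and $c+c'$. The trivial cospan $(S,0)$ is sent to the identity span. When either piece is trivial, $\kappa$ followed by the unitor is the identity.

To see that $\kappa$ is natural, take maps $(f,m)$ and $(f',m')$ into the two pieces. Restricting and then cutting gives connecting arrow $1$ and $p_t=\tau_m\tau_{m'}$. Cutting and then restricting gives connecting arrow $\tau_m$ and $p_t=\tau_{m'}$. By \eqref{eq:nat}, the pair $(1,\tau_m)$ is an isomorphism from the first of these maps to the second.

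\emph{Vertical composition.} Let $k$ and $k'$ now be the inclusions into $\bM\cup_{\Sigma'}\bM'$. The maps
\[
F(\bM,c)\xleftarrow{\;(k,0)^*\;}F(\bM\cup\bM',c)\xrightarrow{\;(k',m)^*\;}F(\bM',c')
\]
agree on $F(\Sigma',c')$. The resulting square is a weak pullback, by van Kampen's theorem. So the composite cell is $F(\bM\cup\bM',m+m')$, as required.

\emph{Horizontal composition.} By naturality, $\kappa$ identifies $F(\bM,m)\odot F(\bM',m')$ with $F(\bM\cup_{S_1}\bM',m+m')$. The horizontal composite of $M$ and $M'$, with its outer sides collapsed, maps to this space by collapsing the wall $S_1\times I$. This map is a homotopy equivalence. It takes a fundamental chain to one with the same boundary and local degrees as $m+m'$, hence to $m+m'$ modulo boundaries. Now apply \eqref{eq:hinv}.

\emph{Disjoint union.} Since $\tau_{z+z'}=\tau_z\tau_{z'}$, restriction gives an isomorphism
\[
\tG(K\sqcup K',z+z')\cong\tG(K,z)\otimes\tG(K',z'),
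\]
and $\tG(\emptyset,0)=\T$. Since $\tau$ is also multiplicative in $c$ and $m$, these isomorphisms commute with all $(f,c)^*$, all $(f,m)^*$ and $\kappa$. They plainly commute with rebracketing and reordering.

\emph{Constraints.} Each identity or constraint cell of $\Cob$ is the mapping cylinder of a diffeomorphism $\Sigma\to\Sigma'$. This diffeomorphism is homotopic, relative to the boundary, to a map $r$ which only rearranges pieces or collapses a unit cylinder. We have $r_*c=c'$, because a collapsed cylinder contributes only degenerate simplices. The homotopy gives a homotopy equivalence $e:\bM\to\Sigma'$ extending $r$ and the identity. Now $e_*m$ is a 3-cycle in a surface, hence a boundary. By \eqref{eq:hinv}, the cell is sent to the inverse of the graph of $(r,0)^*$. In particular, identity cells are preserved.

Take $\kappa^{-1}$ as the compositor. As the unit comparison take $(\mathrm{pr},0)^*$, where $\mathrm{pr}:S\times I\to S$ is the projection. The associativity axiom is then the associativity of $\kappa$. The unit axioms follow from the naturality of $\kappa$ with respect to $(\mathrm{pr},0)$ and its value on trivial pieces. The monoidal axioms are the compatibilities just noted for disjoint unions. The theorem quoted in Section \ref{sec:double} now applies.
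\end{proof}

\subsection{The Twisted 2-Linearization Functor $\Lam$}

We abbreviate $\Lam$ to $\Lambda$. For a $\T$-groupoid $A$, let $\C A$ be the linear category spanned by $A$, with the action of $\T$ identified with scalar multiplication. If $A=A_0^\theta$, this is the twisted groupoid algebra $\C^\theta[A_0]$. It is Morita equivalent to a finite product of twisted group algebras, which are semisimple by Maschke's theorem. Clearly $\C(A\otimes B)\cong\C A\otimes\C B$.

For a span $X$ from $A$ to $B$, let $X(a,b)$ be the groupoid of triples
\[
(f:a\to sx,\;\;x,\;\;g:tx\to b).
\]
A morphism to $(f',x',g')$ is an arrow $h:x\to x'$ with $f\,s(h)=f'$ and $g=t(h)\,g'$. The automorphism groups meet $\T$ trivially, so they are finite. Put
\[
\Lambda(X)(a,b)=\C[\pi_0X(a,b)]\,\big/\,\bigl([f,x,\lambda g]=\lambda[f,x,g]\bigr).
\]
Since $(\lambda f,x,g)\cong(f,x,\lambda g)$, composition makes this a $(\C A,\C B)$-bimodule. Equivalently, it is the bimodule with generators $[x]=[1,x,1]$ and relations
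\begin{equation}\label{eq:rel}
s(h)\,[x']=[x]\,t(h)\qquad(h:x\to x').
\end{equation}
One generator from each isomorphism class suffices, so its values are finite-dimensional.

A map of spans $p:Y\to X$ induces functors
\[
Y(a,b)\to X(a,b),\qquad(f,y,g)\mapsto(fp_s,\,py,\,p_tg),
\]
which commute strictly with the actions of $A$ and $B$. \emph{The fibre over $(f,x,g)$ is $Y_x$}, because in an object $((f',y,g'),u)$ of that fibre, $u$ determines $f'$ and $g'$. Section \ref{sec:gpd} therefore gives bimodule maps $p_!$ and $p^!$. It also follows that weak pullbacks of spans give weak pullbacks of these groupoids.

\begin{definition}\label{def:lambda}
The \textbf{quantization functor} $\Lam$ assigns:
\begin{itemize}
\item \textbf{Objects}: $A\mapsto\C A$.
\item \textbf{Morphisms}: $X\mapsto\Lambda(X)$.
\item \textbf{2-Morphisms}: $(X\xleftarrow{\sigma}Y\xrightarrow{\rho}X')\mapsto\rho_!\,\sigma^!$.
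\end{itemize}
\end{definition}

\begin{theorem}\label{thm:lambda}
$\Lam:\Sp\to\iiV$ is a symmetric monoidal 2-functor.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:count}(a), $\rho_!\sigma^!$ depends only on the equivalence class of the cell. By (a) and (b), vertical composition is preserved. The graph of $p$ is sent to $p_!$.

The comparison maps are
\begin{align*}
\Lambda(X)\otimes_{\C B}\Lambda(X')&\to\Lambda(X\odot X'),&[f,x,g]\otimes[f',x',g']&\mapsto[f,(x,gf',x'),g'],\\
\Lambda(X)\otimes\Lambda(W)&\to\Lambda(X\otimes W),&[f,x,g]\otimes[f',w,g']&\mapsto[f\otimes f',(x,w),g\otimes g'],\\
\C A&\to\Lambda(U_A),&1_a&\mapsto[a].
\end{align*}
Their inverses are given on generators by
\[
[(x,e,x')]\mapsto[x]e\otimes[x'],\qquad[(x,w)]\mapsto[x]\otimes[w],\qquad[a]\mapsto1_a.
\]
All six formulas respect \eqref{eq:rel}. For the first pair, note that the morphisms of $X\odot X'$ are generated by those of the forms $(h,1)$ and $(1,h')$. These impose exactly the relations of the two factors, and $(1,\lambda)$ imposes linearity in $e$.

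The first two comparison maps come from functors defined on products of the groupoids of triples, by the same formulas. These functors commute strictly with maps of spans, so the comparison maps commute with every $p_!$. By Lemma \ref{lem:fibre}, the commuting squares induce equivalences on fibres, so they are weak pullbacks. By Lemma \ref{lem:count}, the comparison maps then commute with every $p^!$. They are thus natural for all cells. The third map is plainly natural for tight arrows.

Finally, all constraints in Lemma \ref{lem:bicat} are graphs, so they act on generators by the formulas given there. Both sides of the associativity axiom send $[x]e\otimes[x']e'\otimes[x'']$ to $[(x,e,x',e',x'')]$. Both sides of the unit axioms send $f\otimes[x]$ to $f[x]$, and $[x]\otimes g$ to $[x]g$. Both sides of the axiom relating $\odot$ to $\otimes$ send $([x]e\otimes[x'])\otimes([w]d\otimes[w'])$ to $[((x,w),e\otimes d,(x',w'))]$. The remaining axioms only rebracket or reorder generators, or insert the generator of the unit. The theorem quoted in Section \ref{sec:double} applies.
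\end{proof}

\begin{remark}
This is the functor described in \cite{morton}. For the data of Remark \ref{rem:dict} and a module $V$, the presentation \eqref{eq:rel} shows that $V\otimes_{\C A}\Lambda(X)$ is obtained by restricting along $s$, multiplying the action by $\alpha$, and inducing along $t$. This is Morton's $t_*M_\alpha^*s^*V$. On 2-morphisms, the description of fibres in Lemma \ref{lem:count} gives
\[
\rho_!\sigma^![x]=\sum_{[y]}\frac{\beta(y)}{|\Aut y|}\sum_{u:x\to\sigma y}s(\tilde u)\,[\rho y]\,t(\tilde u)^{-1},
\]
with $y$, $u$ and $\Aut y$ taken in the underlying finite groupoids. This is his composite $\epsilon_L\circ N_\beta\circ\eta_R$. The unit lists the translates by $u$, the Nakayama map sums them with weight $\beta(y)/|\Aut y|$, and the counit replaces $y$ by $\rho y$.
\end{remark}

\subsection{Twisted ETQFT}

\begin{theorem}\label{thm:main}
For every finite group $G$ and every $\omega\in Z^3(BG,U(1))$, the composite
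\[
Z=Z_G^\omega=\Lam\circ\fc:\Cob\to\iiV
\]
is a symmetric monoidal 2-functor, and it gives the DW model of Definition \ref{def:DW}:
\begin{enumerate}
\item[(a)] $Z(S^1)$ is the category of $\mathsf A$-modules. Its simple objects are the labels, namely the pairs consisting of a conjugacy class $[g]$ and an irreducible $\theta_g$-projective representation of the centralizer of $g$.
\item[(b)] $Z(\Sigma)$ is the tensor product with the bimodule $E(\Sigma)$. Its matrix entries are the spaces assigned to the labelled surface, and the compositor is the gluing map.
\item[(c)] For $M:\Sigma\Rightarrow\Sigma'$, the map $Z(M)$ has the path integral as its kernel:
\[
\bigl(Z(M)v\bigr)(\phi')=\int_{\phi\in\Gamma(\Sigma;a,b)}P_{\bM}(\phi\cup\phi')\,v(\phi),\qquad v\in E(\Sigma;a,b).
\]
In particular, $Z(M)=P_M\in E(\Sigma')$ if $\Sigma$ is empty, and $Z(M)=\int_{\psi\in\Gamma(M)}\omega(\psi_*[M])$ if $M$ is closed.
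\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Theorems \ref{thm:classical} and \ref{thm:lambda}. Every object of $\Cob$ is equivalent to a union of copies of $S^1$ with the fixed cycle. Every connection on such a union is isomorphic to a standard one. We may therefore restrict to standard connections without changing module categories or tensor products.

Let $X=F(\Sigma,c)$. Gauge transformations extend from the boundary, so every object of $X(a,b)$ is isomorphic to some $(1,\phi,\lambda)$ with $\phi\in\Gamma(\Sigma;a,b)$. The morphisms between such objects are the $\tilde h$ with $h$ trivial on the boundary, and for these $t(\tilde h)=\tau_c(h)^{-1}$. Hence $\Lambda(X)(a,b)$ is spanned by the $[\phi]$, subject only to
\[
[\phi]=\tau_c(h)[\phi']\qquad(h:\phi\to\phi').
\]
This is the space of coinvariants of $L$. The map
\begin{equation}\label{eq:norm}
E(\Sigma;a,b)\to\Lambda(X)(a,b),\qquad v\mapsto\int_{\phi\in\Gamma(\Sigma;a,b)}v(\phi)\,[\phi],
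\end{equation}
is an isomorphism. Indeed, on each side an isomorphism class contributes a line if its automorphisms act trivially on $L$, and contributes zero otherwise.

The compositor sends $[\phi]\otimes[\phi']$ first to $[(\phi,1,\phi')]$ and then, by $\kappa^{-1}$, to $[\phi\cup\phi']$. This is the gluing map. By Fubini's rule, its inverse cuts a section $v$ into $(\phi,\phi')\mapsto v(\phi\cup\phi')$ and integrates over the connection on the cut, which is the dual form used in \cite{FQ}.

The unit comparison identifies $\C\tG(S^1,z)$ with the bimodule of the cylinder, which by \eqref{eq:norm} is $\mathsf A$. By the unit axioms, this identification takes composition to the gluing of cylinders, and takes the actions on $\Lambda(X)$ to the gluing of cylinders onto $\Sigma$. So $Z(S^1)$ is the category of $\mathsf A$-modules, and $Z(\Sigma)=-\otimes E(\Sigma)$. Passing to one connection in each isomorphism class, with the cocycle of Example \ref{ex:pants}, gives the list of simple modules. By semisimplicity, the matrix entries of $-\otimes E(\Sigma)$ are the multiplicity spaces in $E(\Sigma)$. This proves (a) and (b).

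For (c), the fibre of $\sigma=(j,0)^*$ over $\phi$ is equivalent to $\Gamma(\bM;\phi)$, and $\rho=(j',m)^*$ satisfies $\rho_![\psi]=\tau_m(\psi)\,[\psi|_{\Sigma'}]$. Applying Fubini's rule to the restriction $\Gamma(\bM;\phi)\to\Gamma(\Sigma';a,b)$ gives
\[
Z(M)[\phi]=\int_{\psi\in\Gamma(\bM;\phi)}\tau_m(\psi)\,[\psi|_{\Sigma'}]=\int_{\phi'\in\Gamma(\Sigma';a,b)}P_{\bM}(\phi\cup\phi')\,[\phi'].
\]
Multiply by $v(\phi)$, integrate over $\phi$, and compare with \eqref{eq:norm}.
\end{proof}

\section{Conclusion}

In this proof the twisting appears in two places. In the classical theory, Stokes' formula says that chains of dimensions one, two and three give central extensions, functors and natural isomorphisms. In the quantization functor, the central circle is made to act by scalars. Everything in between is the ordinary calculus of spans, applied to $\T$-groupoids.

The adjunctions of \cite{morton,morton2vect} remain a good explanation of the weights $1/|\Aut y|$, but functoriality does not depend on them. Once a 2-morphism is written as a sum over the fibres of one leg, it respects vertical composition because weak pullbacks preserve fibres. It respects horizontal composition and tensor products because fibres multiply.

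\begin{thebibliography}{99}

\bibitem{BHW} J.~C. Baez, A.~E. Hoffnung and C.~D. Walker, \emph{Higher dimensional algebra VII: groupoidification}, Theory Appl. Categ. 24 (2010), 489--553.

\bibitem{BDSV} B. Bartlett, C.~L. Douglas, C.~J. Schommer-Pries and J. Vicary, \emph{Modular categories as representations of the 3-dimensional bordism 2-category}, arXiv:1509.06811.

\bibitem{brown} R. Brown, \emph{Topology and Groupoids}, BookSurge, 2006.

\bibitem{DH} I. Dell'Ambrogio and J. Huglo, \emph{On the comparison of spans and bisets}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 62 (2021).

\bibitem{DW} R. Dijkgraaf and E. Witten, \emph{Topological gauge theories and group cohomology}, Comm. Math. Phys. 129 (1990), 393--429.

\bibitem{FMP} J. Faria Martins and T. Porter, \emph{A categorification of Quinn's finite total homotopy TQFT with application to TQFTs and once-extended TQFTs derived from strict omega-groupoids}, arXiv:2301.02491.

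\bibitem{freed} D.~S. Freed, \emph{Higher algebraic structures and quantization}, Comm. Math. Phys. 159 (1994), 343--398.

\bibitem{FHLT} D.~S. Freed, M.~J. Hopkins, J. Lurie and C. Teleman, \emph{Topological quantum field theories from compact Lie groups}, arXiv:0905.0731.

\bibitem{FQ} D.~S. Freed and F. Quinn, \emph{Chern-Simons theory with finite gauge group}, Comm. Math. Phys. 156 (1993), 435--472.

\bibitem{HS} L.~W. Hansen and M. Shulman, \emph{Constructing symmetric monoidal bicategories functorially}, arXiv:1910.09240.

\bibitem{haugseng} R. Haugseng, \emph{Iterated spans and classical topological field theories}, Math. Z. 289 (2018); arXiv:1409.0837.

\bibitem{KM} J. Kock and J.~M. M{\o}ller, \emph{Groupoid $G$-spans and matrices over group rings}, arXiv:2603.20787.

\bibitem{morton2vect} J.~C. Morton, \emph{2-vector spaces and groupoids}, arXiv:0810.2361.

\bibitem{morton} J.~C. Morton, \emph{Cohomological twisting of 2-linearization and extended TQFT}, arXiv:1003.5603.

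\bibitem{MW} L. M\"uller and L. Woike, \emph{Parallel transport of higher flat gerbes as an extended homotopy quantum field theory}, arXiv:1802.10455.

\bibitem{SP} C.~J. Schommer-Pries, \emph{The classification of two-dimensional extended topological field theories}, arXiv:1112.1000v2.

\bibitem{SWpar} C. Schweigert and L. Woike, \emph{A parallel section functor for 2-vector bundles}, arXiv:1711.08639.

\bibitem{SWorb} C. Schweigert and L. Woike, \emph{Extended homotopy quantum field theories and their orbifoldization}, arXiv:1802.08512.

\bibitem{shulman} M. Shulman, \emph{Constructing symmetric monoidal bicategories}, arXiv:1004.0993.

\bibitem{willerton} S. Willerton, \emph{The twisted Drinfeld double of a finite group via gerbes and finite groupoids}, Algebr. Geom. Topol. 8 (2008), 1419--1457.

\end{thebibliography}

\end{document}
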